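\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{Silent Universes with Homogeneous Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all silent universes which contain dust and a homogeneous scalar field with an arbitrary potential. Nothing is assumed about the form of the metric, its symmetries or its Petrov type. There are two families of solutions. If the field rolls, the spacetime is FLRW, Kantowski-Sachs, locally rotationally symmetric Bianchi III, or Bianchi I. If the field is at rest it acts as a cosmological constant $\Lambda$, and the spacetime is Szekeres, Bianchi I or, for $\Lambda>0$, one of the solutions of Van den Bergh and Wylleman. This answers the uniqueness question raised by those authors. The derivation uses the singularities of the scale factors in complex time. An exact inhomogeneous solution of Petrov type I shows that the classification fails when the field exchanges energy with the dust.
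\end{abstract}
\maketitle

\section{Introduction}

Inflation is expected to remove the inhomogeneities of the early universe, and exact solutions in which this can be followed nonlinearly are scarce. The standard examples are the Szekeres dust spacetimes \cite{szek}, which in general have no isometries, and their extensions with a cosmological constant \cite{barcc} or a time-dependent pressure \cite{szafron}.

Barrow and Paliathanasis \cite{BP} replaced the cosmological constant by a homogeneous scalar field. Starting from the Szekeres line element, they reduced the field equations to a Kantowski-Sachs family and a Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW)-like family. Delgado Gaspar et al.\ \cite{comment} showed that the second family is exactly FLRW, so that every Szekeres solution with this source is spatially homogeneous; see also \cite{lima}. These results all assume the Szekeres metric, for which two eigenvalues of the shear coincide.

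The Szekeres spacetimes belong to the larger class of silent universes, in which the flow is irrotational and geodesic and the magnetic part of the Weyl tensor vanishes \cite{BR,BMP}. When the three shear eigenvalues differ, the constraints generate an infinite chain of algebraic conditions. This led Sopuerta \cite{sop} and van Elst et al.\ \cite{elst} to conjecture that silent dust of Petrov type I is always of Bianchi type I. For $\Lambda=0$ this was confirmed in vacuum by Mars \cite{mars} and in the presence of three isometries in \cite{G3}, and a general proof was published by Apostolopoulos and Carot \cite{AC}.

On the other hand, Van den Bergh and Wylleman \cite{VW} found inhomogeneous solutions of type I with $\Lambda>0$ by assuming that one expansion rate vanishes. They left open whether there are others with $\Lambda\neq0$. It is stated in \cite{AC} that uniqueness persists with a cosmological constant or a pressure, provided that the extrinsic curvature is not degenerate or, more generally, that the shear eigenvalues are not constrained to be proportional to the expansion. That statement does not identify the exceptions, and we shall see that for a general pressure further hypotheses are needed.

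Here we classify, without any such proviso, the silent universes with dust and a homogeneous scalar field. For a rolling field this removes the Szekeres ansatz from \cite{BP,comment}. For a field at rest it answers the question of \cite{VW} for both signs of $\Lambda$. We do not use \cite{AC}, whose statement for $\Lambda=0$ is recovered as a special case. Instead of solving the chain of constraints, we show that certain functions of time are shared by neighbouring worldlines. We then study the equations for the scale factors by a method adapted from the theory of Fuchs and Poincar\'{e} for first-order equations without movable branch points \cite{matsuda}.

The model is defined in Section \ref{s2}. In Section \ref{s3} we present the families of solutions and reduce the classification to two properties of the scale factors. These are proved in Sections \ref{s4} and \ref{s5}. Our conclusions are in Section \ref{s6}.

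\section{Silent system with a homogeneous scalar field}
\label{s2}

We consider a smooth solution of
\begin{equation}
G_{\mu\nu}=\rho_{D}u_{\mu}u_{\nu}+\phi_{,\mu}\phi_{,\nu}-g_{\mu\nu}\left(\tfrac12\phi^{,\alpha}\phi_{,\alpha}+V(\phi)\right),\qquad\rho_D>0,
\end{equation}
in which the two sources are separately conserved. The velocity $u^{\mu}$ is irrotational, the magnetic part of the Weyl tensor with respect to $u^\mu$ vanishes, and $\phi$ has no gradient orthogonal to $u^\mu$. The flow is then geodesic, $u_\mu=-t_{,\mu}$ and $\phi=\phi(t)$. The total source is a perfect fluid with
\begin{equation}
p=p(t)=\tfrac12\dot\phi^{2}-V,\qquad \rho+p=\rho_D+\dot\phi^{2}>0,
\end{equation}
and, with $\theta$ the volume expansion rate,
\begin{equation}
\ddot\phi+\theta\dot\phi+V_{,\phi}=0. \label{KG}
\end{equation}

We use the following result of Barnes and Rowlingson \cite{BR} on irrotational geodesic perfect fluids with a purely electric Weyl tensor and $\rho+p\neq0$. Wherever the multiplicities of the shear eigenvalues are locally constant, there are comoving coordinates in which
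\begin{equation}
ds^{2}=-dt^{2}+\sum_{i=1}^{3}l_i^{2}(t,x^1,x^2,x^3)\,(dx^i)^{2}. \label{metric}
\end{equation}
If at least two eigenvalues coincide, the spacetime belongs to the Szekeres-Szafron family, in which we include FLRW.

We put $\theta_i=\dot l_i/l_i$ and define the rotation coefficients by
\begin{equation}
\partial_i l_j=\beta_{ij}\,l_i. \label{beta}
\end{equation}
Here $i,j,k$ are distinct and there is no summation. The momentum constraint and the vanishing of the magnetic Weyl tensor say that the second fundamental form of the slices is a Codazzi tensor, that is,
\begin{equation}
\dot\beta_{ij}=0,\qquad\text{or equivalently}\qquad l_j\,\partial_i\theta_j=\beta_{ij}\,l_i\,(\theta_i-\theta_j). \label{codazzi}
\end{equation}
In terms of the symmetric bilinear expression
\begin{equation}
Q(f,g)=\ddot fg+\dot f\dot g+f\ddot g+pfg,
\end{equation}
the remaining field equations are (compare \cite{sop,mars})
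\begin{align}
\partial_k\beta_{ij}&=\beta_{ik}\beta_{kj}, \label{offd}\\
Q(l_i,l_j)&=\partial_i\beta_{ij}+\partial_j\beta_{ji}+\beta_{ki}\beta_{kj}, \label{diag}\\
\rho+p&=-2\Big(p+\sum_i\ddot l_i/l_i\Big). \label{ray}
\end{align}
The right-hand side of (\ref{diag}) is $-l_il_j$ times a sectional curvature of the slice, and it does not depend on $t$.

We write $f\cdot g$ for $Q(f,g)$ modulo terms which are constant in time, and we call $f$ and $g$ orthogonal if $f\cdot g=0$. A \emph{triple} is a set of three nonzero, mutually orthogonal functions. By (\ref{diag}) the scale factors form a triple on each worldline. Hence the functions $N_j=l_j\cdot l_j$ satisfy
\begin{equation}
\partial_iN_j=2\beta_{ij}\,l_i\cdot l_j=0\qquad(i\neq j). \label{key}
\end{equation}
Thus all the worldlines which meet one $x^1$-line have the same $N_2(t)$ and $N_3(t)$. Our analysis rests on this fact.

We shall need some identities, which follow by direct differentiation. If $g_1$ and $g_2$ are orthogonal to $f$, and $W_j=f\dot g_j-\dot fg_j$, then
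\begin{align}
f^{2}\dot Q(g_1,g_2)+g_1g_2\,\dot Q(f,f)&=2\frac{d}{dt}(W_1W_2), \label{id1}\\
f\ddot W_j+\dot f\dot W_j+(3\ddot f+pf)W_j&=-g_j\,\dot Q(f,f). \label{id2}
\end{align}
When $p=-\Lambda$ is constant we set $H^{2}=\Lambda/3$, where $H$ may be zero or imaginary, and $e(f)=\ddot f-H^{2}f$. Then
\begin{equation}
\frac{d}{dt}\left(f^{2}e(f)\right)=\tfrac12f\,\dot Q(f,f). \label{id3}
\end{equation}
Polarization of (\ref{id3}) shows that every triple $(a,f,g)$ has the first integral
\begin{equation}
M=-2\left(e(a)fg+a\,e(f)g+af\,e(g)\right), \label{mass}
\end{equation}
which for the scale factors equals $\rho_Dl_1l_2l_3$. We call a triple \emph{nondegenerate} if $M\neq0$ and no two of its members are proportional.

\section{Families of spacetimes}
\label{s3}

If $\dot\phi$ vanishes on an interval, then $\phi$ is constant by (\ref{KG}). Otherwise (\ref{KG}) gives $\theta=\theta(t)$. Accordingly there are two families, and our main result is the following.

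\medskip
\noindent\emph{Near every point of an open dense set, a silent universe with dust and a homogeneous scalar field is one of these spacetimes.}
\begin{itemize}
\item \emph{If $\phi$ is not constant: FLRW, Kantowski-Sachs, locally rotationally symmetric Bianchi III, or Bianchi I.}
\item \emph{If $\phi$ is constant and $\Lambda=V(\phi)$: a Szekeres spacetime with cosmological constant, Bianchi I or, only for $\Lambda>0$, the Van den Bergh-Wylleman spacetime (\ref{VW}).}
\end{itemize}

We deduce this from two properties of the system (\ref{beta})--(\ref{ray}), which hold for every ordering of the indices.
\begin{itemize}
\item[(A)] \emph{For any smooth $p(t)$, if $\theta=\theta(t)$ then $\partial_1\theta_2=0$.}
\item[(B)] \emph{Let $p=-\Lambda$. Suppose that on some worldline the scale factors form a nondegenerate triple with $N_2\neq0$ and $\beta_{12}\neq0$. Then $N_1=0$ on some worldlines arbitrarily close to it.}
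\end{itemize}

\subsection{Homogeneous family: $\frac{d\phi}{dt}\neq0$}

By (A), $\partial_i\theta_j=0$ for $i\neq j$. Since the sum of the $\theta_j$ depends only on $t$, so does each of them. Equation (\ref{codazzi}) then gives $\beta_{ij}=0$ whenever $\theta_i\neq\theta_j$.

If the three rates are distinct, each $l_i$ is a function of $t$ times a function of $x^i$, and the spacetime is Bianchi I. If $\theta_1\neq\theta_2=\theta_3$, then
\begin{equation}
ds^{2}=-dt^{2}+a^{2}(t)\,dx^{2}+b^{2}(t)\,d\Sigma^{2},
\end{equation}
where $d\Sigma^2$ is a fixed two-dimensional metric. By (\ref{diag}) its curvature is $-Q(b,b)$ and is therefore constant. According to the sign of the curvature we obtain Kantowski-Sachs, Bianchi I or Bianchi III. If all three rates are equal, the same argument gives FLRW.

\subsection{Cosmological-constant family: $\frac{d\phi}{dt}=0$}

Now $p=-\Lambda$. If two expansion rates coincide on an open set, we have the Szekeres solutions \cite{szek,barcc}. We therefore assume that they are distinct, so that the triple of scale factors is nondegenerate.

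We first show that $N_1=0$ on a worldline implies $\theta_1=0$ and $\Lambda>0$. By (\ref{id3}), $m=-l_1^{2}e(l_1)$ is constant. By (\ref{id1}), the two Wronskians $l_1\dot l_j-\dot l_1l_j$ have a constant nonzero product. By (\ref{id2}), both solve
\begin{equation}
W''=\frac{3m}{l_1}W,\qquad{}'=l_1\frac{d}{dt}.
\end{equation}
Since $W$ and $1/W$ are solutions, $\chi=W'/W$ obeys $\pm\chi'+\chi^{2}=3m/l_1$. Hence $\chi$ and $3m/l_1=\chi^2$ are constant. If $m=0$ the Wronskians are constant, all the $e(l_j)$ vanish and $M=0$, which is excluded. Therefore $l_1$ is constant, and $\Lambda l_1^{2}=\chi^{2}>0$.

Suppose that no $\theta_i$ vanishes at some event. Then no $N_i$ is zero on any nearby worldline, and by (B) all the $\beta_{ij}$ vanish. Thus $l_i=l_i(t,x^i)$ and $Q(l_i,l_j)=0$. The function $w=\partial_1l_1$ satisfies $Q(w,l_j)=0$, so $l_j(\dot wl_1-w\dot l_1)$ is constant in time for both $j=2$ and $j=3$. Because $l_2/l_3$ is not constant, $\dot wl_1=w\dot l_1$, which means $\partial_1\theta_1=0$. The other directions are treated alike, and the spacetime is Bianchi I.

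There remains the case in which, say, $\theta_1=0$ on an open set. Then $N_1=0$ and $\Lambda>0$. Equation (\ref{codazzi}) gives $\beta_{21}=\beta_{31}=0$, so we may take $l_1=1$. The Wronskians $\dot l_2$ and $\dot l_3$ are proportional to $e^{\mp\sqrt\Lambda t}$, and (\ref{beta}) forces $\beta_{23}=\beta_{32}=0$. After a redefinition of $y=x^2$ and $z=x^3$,
\begin{equation}
ds^{2}=-dt^{2}+dx^{2}+\left(e^{-\sqrt\Lambda t}+F(x,y)\right)^{2}dy^{2}+\left(e^{\sqrt\Lambda t}+G(x,z)\right)^{2}dz^{2}, \label{VW}
\end{equation}
and (\ref{diag}) and (\ref{ray}) become
\begin{equation}
F_{,xx}=-\Lambda F,\qquad G_{,xx}=-\Lambda G,\qquad F_{,x}G_{,x}=-\Lambda FG,\qquad\rho_D=\frac{2\Lambda(FG-1)}{l_2l_3}.
\end{equation}
These are the solutions of \cite{VW}.

\subsection{A solution with interacting fluids}

The separate conservation of the sources cannot be dropped. Let $0<\kappa<1$ and $\nu=\sqrt{1-\kappa^{2}}$, and consider
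\begin{equation}
ds^{2}=-dt^{2}+t^{2}dx^{2}+\left(t^{\kappa}+te^{\nu x}F(y)\right)^{2}dy^{2}+\left(t^{-\kappa}+te^{\nu x}G(z)\right)^{2}dz^{2},\qquad p=-\frac{\kappa^{2}}{t^{2}}, \label{example}
\end{equation}
with arbitrary positive functions $F$ and $G$. Since $Q(t,t)=\nu^{2}$ and $Q(t,t^{\pm\kappa})=Q(t^{\kappa},t^{-\kappa})=0$, equations (\ref{codazzi}), (\ref{offd}) and (\ref{diag}) hold. The three quantities $\ddot l_i/l_i$ are zero, negative and positive, so the Petrov type is I.

The pressure is that of the field $\phi=(2/\lambda)\ln t$ with $V=(\kappa^{2}+2/\lambda^{2})e^{-\lambda\phi}$. By (\ref{ray}) the rest of the source is dust with
\begin{equation}
\rho_D=\frac{2}{t^{2}}\left(\kappa^{2}-\frac{2}{\lambda^{2}}+\kappa(1-\kappa)\frac{t^{\kappa}}{l_2}-\kappa(1+\kappa)\frac{t^{-\kappa}}{l_3}\right).
\end{equation}
This density is inhomogeneous, and it is positive at late times when $\kappa^{2}\lambda^{2}>2$. The expansion rates are in general distinct and nonzero, and none of the ratios $\theta_i/\theta$ is constant. Hence the proviso of \cite{AC} is not enough for uniqueness when the pressure depends on time.

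\section{Movable singularities}
\label{s4}

\subsection{Expansions at a singularity}

We first study triples as formal series in $\zeta=\tau^{1/3}$, where $\tau$ is the time measured from a singular point. The coefficients may be polynomials in $\ln\zeta$, and $p$ is a power series in $\tau$. We have
\begin{equation}
9\,Q(\zeta^{s},\zeta^{s'})=q(s,s')\,\zeta^{s+s'-6}+9p\,\zeta^{s+s'},\qquad q(s,s')=s^{2}+ss'+s'^{2}-3(s+s').
\end{equation}
If two orthogonal series have leading terms $\zeta^{s}\ln^{\ell}\zeta$ and $\zeta^{s'}\ln^{\ell'}\zeta$, then either $s+s'=6$ or
\begin{equation}
q(s,s')=0\quad\text{and}\quad\ell\,(2s+s'-3)+\ell'\,(2s'+s-3)=0. \label{lead}
\end{equation}
Up to order, the integer zeros of $q$ are $(0,0)$, $(0,3)$, $(2,2)$ and $(-1,2)$.

Let the leading term of $f$ be a multiple of $\zeta^{s}$, with no logarithm. Then $f\cdot y=0$ is a third-order linear equation for $y$ with a regular singular point. Its exponents are $6-s$ and the two roots of $q(s,\cdot)$, and the method of Frobenius gives a basis of formal solutions. Applying (\ref{lead}) to the other two members of a triple, we obtain Table \ref{tab}. None of the triples listed has a logarithm in a leading term.

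\begin{table}[tbp]\centering
\caption{Leading exponents in $\zeta=\tau^{1/3}$. The last column is needed only for $s=-1,0,2$.}
\begin{tabular}{ccc}\hline\hline
\textbf{Exponent $s$ of $f$}&\textbf{Exponents of $f\cdot y=0$}&\textbf{Triples containing $f$}\\\hline
$-1$&$2,\ 2,\ 7$&$(2,2,-1)$\\
$0$&$0,\ 3,\ 6$&$(0,0,0),\ (0,0,3),\ (0,0,6),\ (3,3,0)$\\
$2$&$-1,\ 2,\ 4$&$(2,2,-1),\ (2,2,2),\ (2,2,4)$\\
$3$&$0,\ 0,\ 3$&\\
$9/2$&$3/2,\ \frac34(-1\pm\sqrt{-11})$&\\\hline\hline
\end{tabular}
\label{tab}
\end{table}

In the rest of this subsection $p=-\Lambda$. We order the members of a triple as in the table, so that $s_1=s_2$, and write them as $\lambda_iu_i$ with
\begin{equation}
u_i=\zeta^{s_i}\Big(1+\sum_{r\geq1}c_{i,r}\zeta^{r}\Big),\qquad\mathcal N_i=\lambda_i^{2}\,u_i\cdot u_i .
\end{equation}
At order $r$, the equation $u_i\cdot u_j=0$ determines $q(s_i+r,s_j)c_{i,r}+q(s_i,s_j+r)c_{j,r}$ from the lower orders. The exception is $s_i+s_j+r=6$, where its logarithm-free part imposes no condition. Up to sign, the determinant of the three equations is
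\begin{equation}
\Delta_r=2\,q(s_1+r,s_1)\,q(s_1+r,s_3)\,q(s_1,s_3+r).
\end{equation}
At the first order which contains a logarithm, the coefficients of its highest power satisfy all three homogeneous equations. Logarithms can therefore first appear only where $\Delta_r=0$. The cases are as follows.

\begin{itemize}
\item \emph{Triples with an exponent $0$.} Here $\Delta_1\Delta_2\neq0$ and no equation drops out at $r=1,2$. Hence $c_{i,1}=c_{i,2}=0$.

\item \emph{Exponents $(2,2,4)$.} The constant (\ref{mass}) is $O(\zeta^{2})$, so $M=0$.

\item \emph{Kasner exponents $(2,2,-1)$.} Here $\Delta_r=2r^{4}(r^{2}-9)$. Suppose that $c\ln^{\ell}\zeta$, with $\ell\geq1$, is the highest term of $c_{3,3}$. The coefficients $x_1,x_2$ of $\ln^{\ell-1}\zeta$ in $c_{1,3},c_{2,3}$ then obey $9x_1=9x_2=-3\ell c$ and $x_1+x_2=0$. So $c=0$ and there are no logarithms. There are four free constants $\gamma,\mu,\varepsilon,\omega$, with $c_{i,1}=0$ and
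\begin{equation}
(c_{i,2})=(\gamma,\gamma,2\gamma),\qquad(c_{i,3})=(0,0,\mu),\qquad(c_{i,5})=(\varepsilon,-\varepsilon,\omega).
\end{equation}
Each $c_{i,r}$ is a polynomial of weight $r$, where $\gamma,\mu,\varepsilon,\omega,\Lambda$ have weights $2,3,5,5,6$. The change $\varepsilon\to-\varepsilon$ interchanges $u_1$ and $u_2$. In particular $\varepsilon=0$ gives $u_1=u_2$ and $\mathcal N_1=0$, so only the terms which contain $\varepsilon$ contribute to $\mathcal N_1$. For these terms, omitting multiples of $\gamma\mu\varepsilon$, the equations $(u_1-u_2)\cdot u_3=0$ and $u_1\cdot u_2=0$ give
\begin{equation}
49c_{1,7}=-66\gamma\varepsilon,\quad64c_{1,8}=-40\mu\varepsilon,\quad100(c_{1,10}-c_{2,10})=-120\omega\varepsilon,\quad130(c_{1,10}+c_{2,10})=105\varepsilon^{2}.
\end{equation}
The corresponding coefficients of $\zeta^{5}$, $\zeta^{6}$ and $\zeta^{8}$ in $9u_1\cdot u_1$ are $140c_{1,7}+120\gamma\varepsilon$, $176c_{1,8}$ and $260c_{1,10}+105\varepsilon^{2}$. Therefore
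\begin{align}
9\mathcal N_1&=\lambda_1^{2}\varepsilon\left[80\zeta^{3}-\tfrac{480}{7}\gamma\zeta^{5}-110\mu\zeta^{6}+k_1\gamma^{2}\zeta^{7}+(210\varepsilon-156\omega+k_2\gamma\mu)\zeta^{8}+\dots\right], \label{K1}\\
9\mathcal N_3&=\lambda_3^{2}\zeta^{-8}\left[9+4\gamma\zeta^{2}+k_3\gamma^{2}\zeta^{4}+8(\omega-\gamma\mu)\zeta^{5}+\dots\right], \label{K3}
\end{align}
where the values of the numbers $k_1,k_2,k_3$ will not matter. We obtain $\mathcal N_2$ from (\ref{K1}) by $\lambda_1\to\lambda_2$ and $\varepsilon\to-\varepsilon$.

Let $\varepsilon\neq0$. Any two of the $\mathcal N_i$ determine $\gamma$ and $\mu$, then $\omega$ and $\varepsilon$, and then their own factors $\lambda_i^{2}$. Moreover, $\mathcal N_3$ is not a power series in $\tau$. If $\mathcal N_1$ and $\mathcal N_2$ both were, we would have $\gamma=0$ and $\pm210\varepsilon=156\omega$, which is impossible.

\item \emph{Isotropic exponents $(2,2,2)$.} Here $\Delta_r=2r^{3}(r+3)^{3}$, and
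\begin{equation}
u_i=\zeta^{2}\left(1+\eta_i\zeta^{2}+\delta_i\zeta^{4}+\dots\right),\qquad7(\delta_i+\delta_j)=-6\eta_i\eta_j,
\end{equation}
with three free constants $\eta_i$. If $\eta_i=\eta_j$ then $u_i=u_j$. From $(u_1-u_2)\cdot u_3=0$ we find
\begin{equation}
u_1-u_2=(\eta_1-\eta_2)\,\zeta^{4}\left[1-\tfrac67\eta_3\zeta^{2}+\tfrac{23}{27}\left(\tfrac67\eta_3^{2}-\delta_3\right)\zeta^{4}+\dots\right].
\end{equation}
Orthogonality gives $u_1\cdot u_1=(u_1-u_2)\cdot(u_1-u_3)$. With $S=\eta_2+\eta_3$ and $P=\eta_2\eta_3$ it follows that
\begin{equation}
9\mathcal N_1=\lambda_1^{2}(\eta_1-\eta_2)(\eta_1-\eta_3)\left[24\zeta^{2}-\tfrac{276}{7}S\zeta^{4}+\left(\tfrac{3496}{63}S^{2}-\tfrac{1144}{441}P\right)\zeta^{6}+\dots\right].
\end{equation}
For distinct $\eta_i$ this is not a power series in $\tau$, and it determines the set $\{\eta_2,\eta_3\}$. Two of the $\mathcal N_i$ therefore determine all the $\eta_i$, and then their own factors $\lambda_i^{2}$.
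\end{itemize}

We summarize these calculations. Let $(a,f,g)$ be a nondegenerate triple, and let the leading term of $f$ be a multiple of $\zeta^{s}$.
\begin{itemize}
\item[(L1)] If $s=0$, then $f$ has no term in $\zeta^{2}$.
\item[(L2)] If $s=2$, then $f\cdot f$ and $g\cdot g$ are not both power series in $\tau$.
\item[(L3)] If $s=2$ or $s=-1$, then only finitely many $f$ are compatible with given $f\cdot f$ and $g\cdot g$.
\end{itemize}

\subsection{Reduction to algebraic curves}
\label{reduction}

We now treat (A) and (B) together. We fix $x^{2}$, $x^{3}$ and a time $t_0$, let $x=x^{1}$ vary in a small interval, and put $(a,f,g)=(l_1,l_2,l_3)$. In case (A) we replace all functions by their Taylor series at $t_0$, and $\mathbb K$ denotes the field of formal complex Laurent series in $t-t_0$. In case (B) the scale factors are analytic in $t$, because (\ref{diag}) can be solved for the $\ddot l_i$, and $\mathbb K$ denotes the field of convergent Laurent series. By (\ref{key}) there is an $N\in\mathbb K$, independent of $x$, such that
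\begin{equation}
2f\ddot f+\dot f^{2}+pf^{2}=N(t)+n,\qquad\dot n=0. \label{master}
\end{equation}
In case (B), $\dot N\neq0$.

We call a solution $f$ of (\ref{master}) \emph{admissible} if, in some differential field extension, it belongs to a triple $(a,f,g)$ with the following property.
\begin{itemize}
\item In case (A), $d(afg)/dt=\theta(t)\,afg$.
\item In case (B), the triple is nondegenerate and $g\cdot g=N_3$.
\end{itemize}
Each function $l_2(\cdot,x)$ is admissible.

We use two standard facts. First, by Seidenberg's elimination theorem \cite{seid}, the solvability of a system of differential polynomial equations and inequations for $a$ and $g$ is equivalent to a finite Boolean combination of such conditions on $f$. Admissibility is therefore a constructible condition on $(f,\dot f,n)$, and it is preserved by embeddings of differential fields. Second, $a$ and $g$ can be chosen in any differential field which has algebraically closed constants and contains the given functions and a basis of solutions of $f\cdot y=0$. Indeed, $a$ and $g$ are linear combinations of that basis, the conditions on the six coefficients are polynomial, and the Nullstellensatz applies.

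Let $Y$ be the Zariski closure over $\mathbb K$ of the family $l_2(\cdot,x)$ in the space of $(f,\dot f,n)$ with $f\neq0$. If $Y$ is reducible, one of its components contains the family for a subinterval of $x$. After finitely many such restrictions $Y$ is irreducible. It is invariant under (\ref{master}), and its generic point is admissible. We call any irreducible variety with these two properties admissible.

Consider a place of the function field of an admissible curve. Let $\pi$ be a local parameter, so that the completion is $\mathbb K'((\pi))$ with $\mathbb K'$ finite over $\mathbb K$. If $\dot\pi$ vanishes at the place, differentiation does not lower the order of any element, and we call the place \emph{fixed}.

Otherwise we call it \emph{movable}. Then $D=\dot\pi^{-1}d/dt$ preserves $\mathbb K'[[\pi]]$ and $D\pi=1$. The Taylor map
\begin{equation}
y\longmapsto\sum_{j\geq0}\left(D^{j}y\right)\big|_{\pi=0}\frac{X^{j}}{j!} \label{taylor}
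\end{equation}
preserves orders and turns $d/dt$ into $d/d\tau$, where $d\tau=dX/\dot\pi$. It embeds the function field in a field of Puiseux series in $\tau$, whose coefficients are now constants. Each nonzero element of $\mathbb K$ becomes a power series in $\tau$ with a nonzero constant term, because all its derivatives lie in $\mathbb K$. In particular, $N+n$ either is constant or has a nonzero linear term.

Let $\zeta^{s}$ be the leading power of $f$ at a movable place. Since $q(s,s)=3s(s-2)$, equation (\ref{master}) allows only $s=0,2,3$ or $9/2$. For $s=0$ or $3$, a first term $\zeta^{s'}$ with $s'\notin3\mathbb Z$ would leave an uncancelled multiple of $q(s,s')\zeta^{s+s'-6}$ in (\ref{master}). Hence $f$ is a power series in $\tau$. For $s=2$ the same argument shows that $f$ is a power series in $\zeta$. Admissibility restricts $s$ further.
\begin{itemize}
\item In case (A), $afg$ is a power series with a nonzero constant term. For $s=2,3$ or $9/2$, Table \ref{tab} shows that its exponents would have real part at least $3$. Hence $s=0$.
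\item In case (B), $s=2$ contradicts (L2). For $s=9/2$, a component of $g$ with a nonreal exponent $s'$ would put the term $\zeta^{2s'-6}$ into $g\cdot g$. If there is no such component, $g$ has exponent $3/2$ and $g\cdot g$ has a pole. Both are impossible, as $N_3$ is a power series. Hence $s=0$ or $3$.
\end{itemize}

The same reasoning shows that no surface $n=n_0$, with $n_0\in\mathbb C$, is admissible. To see this, put $f=\pi^{2}$ and $v=\pi\dot f$, so that
\begin{equation}
\dot\pi=\frac{v}{2\pi^{2}},\qquad\dot v=\frac{N+n_0-p\pi^{4}}{2\pi}. \label{piv}
\end{equation}
Then $D$ preserves $\mathbb K(v)[[\pi]]$, and (\ref{taylor}) gives an expansion of the generic solution with $s=2$, which we have excluded.

If $n$ is algebraic over $\mathbb K$ on $Y$, it is a complex number, and so $\dim Y\leq1$. Otherwise, for all but finitely many $n_0\in\mathbb C$, the section $n=n_0$ of $Y$ has an admissible component of dimension $\dim Y-1$. We arrive at the following alternative: \emph{either $\dim Y\leq1$, or there are admissible curves with $n=n_0$ for infinitely many $n_0$.}

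\subsection{Proof of (A)}

On an admissible curve $\dot f/f$ has no pole at a fixed place. It has none at a movable place either, since there $s=0$. It is therefore algebraic over $\mathbb K$, and so is $Q(f,f)/f^{2}$. However, $f$ itself is transcendental, since otherwise $\dot f$ and $n$ would be algebraic too. If $n=n_0$ on the curve, it follows that $N+n_0=0$, which holds for at most one $n_0$.

Thus $\dim Y\leq1$ and $\dot f/f$ is algebraic on $Y$. It takes finitely many values, so by continuity $\theta_2(t_0,x)$ is constant on a subinterval of $x$. The original interval, $x^2$, $x^3$ and $t_0$ were arbitrary, so $\partial_1\theta_2=0$. This proves (A).

\section{Fixed singularities}
\label{s5}

We turn to (B), so that $p=-\Lambda$ and $\dot N\neq0$. On an admissible curve, all the time derivatives of $f$ are regular at the movable places. At the fixed places their poles are no worse than those of $f$. They therefore lie in one Riemann-Roch space, which has finite dimension over $\mathbb K$. It follows that all the solutions on the curve satisfy one \emph{linear} differential equation.

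Near a general time $t_1$, these solutions correspond to the points of the curve at $t=t_1$. They form a one-dimensional algebraic subset of the solution space of the linear equation. Let $\Gamma$ be an irreducible curve in this subset, and let $E$ be its linear span. Then $E$ is a finite-dimensional complex space of holomorphic functions of $t$. All but finitely many $f\in\Gamma$ are admissible. A tangent vector $b\in E$ to $\Gamma$ at $f$ satisfies $f\cdot b=0$. We shall prove that
\begin{itemize}
\item[(C)] \emph{$\Gamma$ is a straight line, whose direction $b$ satisfies $\dot b=0$ or $e(b)=0$.}
\end{itemize}

\subsection{Branches at infinity}

The curve $\Gamma$ has finitely many branches at infinity, and at least one. On each of them
\begin{equation}
f=\xi^{-d}\sum_{j\geq0}\psi_j(t)\,\xi^{j},\qquad\psi_j\in E,\quad\psi_0\neq0,\quad d\geq1,
\end{equation}
where $\xi$ is a local parameter. A linear functional which is bounded on every branch is constant on $\Gamma$. Hence $E$ is spanned by the $\psi_j$ with $j\leq d$, taken over all the branches. We also note the following.
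\begin{itemize}
\item[(D)] A linear functional which is nonzero on some $\psi_j$ with $j<d$ is unbounded on $\Gamma$. It is therefore nonzero both on the general $f\in\Gamma$ and on its tangent $b$.
\end{itemize}

Since $f\cdot f$ does not depend on $\xi$,
\begin{equation}
\psi_0\cdot\psi_0=0,\qquad2\,\psi_0\cdot\psi_j=-\sum_{0<r<j}\psi_r\cdot\psi_{j-r}\qquad(1\leq j\leq d). \label{hier}
\end{equation}
By (\ref{id3}), $m=-\psi_0^{2}e(\psi_0)$ is constant, and $\psi_0$ solves the Friedmann equation
\begin{equation}
\dot\psi_0^{2}=\frac{2m}{\psi_0}-K+H^{2}\psi_0^{2} \label{fried}
\end{equation}
with complex constants $m$ and $K$. We call a branch \emph{empty} if $m=0$, \emph{static} if $m\neq0$ and $\psi_0$ is constant, and \emph{massive} otherwise. Static branches require $\Lambda\neq0$.

The equations for $\psi_1,\dots,\psi_d$ are successively linear, with leading coefficient $\psi_0$. Hence all of $E$ can be continued along any path on which the functions $\psi_0$ of all the branches are holomorphic and nonzero.

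\subsection{Massive branches}

Suppose that there is a massive branch. Integrating $dt=d\psi_0/\dot\psi_0$, we find a path of finite length in the complex $t$-plane which leads to $\psi_0=0$. The functions $\psi_0$ of the empty and static branches are entire, so we may deform the path to avoid their zeros, except possibly at its end.

We stop at the first point where the $\psi_0$ of some massive branch ceases to be holomorphic and nonzero. By (\ref{fried}), the function $y=\psi_0^{3/2}$ obeys $|\dot y|\leq C(1+|y|)$, so every $\psi_0$ has a finite limit there. If the limit is nonzero, $\psi_0$ is regular. If it is zero and $m\neq0$, then $\psi_0$ is a convergent series in $\zeta$ which begins with $\zeta^{2}$. The linear equations in (\ref{hier}) have at worst regular singular points, with the integer exponents given in Table \ref{tab} for $s=0,2,3$. Hence every element of $E$ has an expansion in $\zeta$ and $\ln\zeta$.

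Let $s$ and $s'$ be the leading exponents of the general $f\in\Gamma$ and of its tangent $b$. Since $\Gamma$ spans $E$, we have $s\leq s'$. By (D), both $f$ and $b$ contain a term in $\zeta^{2}$, so $s'\leq2$. Now (\ref{lead}) leaves only $(s,s')=(0,0)$, $(2,2)$ or $(-1,2)$, and it shows that the leading term of $f$ has no logarithm.

To apply (L3) we need one expansion of $N_3$ for all $f$. Choose one general $f_1\in\Gamma$. The function $N_3$ lies in the Picard-Vessiot extension, for the equation $f_1\cdot y=0$, of the differential field generated by $E$. Such an extension is unique up to isomorphism when the constants are algebraically closed \cite{PS}. It is therefore isomorphic to the field generated by the Frobenius solutions, and this fixes an expansion of $N_3$.

By Section \ref{reduction}, every general $f\in\Gamma$ now belongs to a nondegenerate triple of formal series, with the same $f\cdot f$ and the same $g\cdot g$. The case $s=0$ contradicts (L1). The cases $s=2$ and $s=-1$ contradict (L3), because $\Gamma$ is infinite. Hence there are no massive branches.

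\subsection{Empty and static branches}

Every $\psi_0$ is now a constant, a combination of $e^{\pm Ht}$ or, for $\Lambda=0$, a linear function of $t$. The linear equations in (\ref{hier}) have regular singular points with real exponents at the zeros of the $\psi_0$. The same is true at $t=\infty$ if $\Lambda=0$, and at $w=\infty$ if $\Lambda\neq0$, where $w=e^{\pm Ht}$. The elements of $E$ have expansions in powers and logarithms at all these points. At $w=\infty$ we use
\begin{equation}
Q(w^{\sigma},w^{\sigma'})=H^{2}\left(\sigma^{2}+\sigma\sigma'+\sigma'^{2}-3\right)w^{\sigma+\sigma'}. \label{expo}
\end{equation}

On an empty branch, suppose that $j\leq d$ is the first index with $e(\psi_j)\neq0$. The terms of order $\xi^{j-3d}$ in (\ref{id3}) show that
\begin{equation}
\psi_0^{2}\,e(\psi_j)=\text{const}. \label{vac}
\end{equation}
We claim that $j<d$ is impossible. In each of the following cases we use (D) to contradict $f\cdot b=0$.
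\begin{itemize}
\item If $\psi_0$ has a zero, then $\psi_j$ diverges logarithmically there. Both $f$ and $b$ are then unbounded. But for $s,s'\leq0$, (\ref{lead}) allows only $s=s'=0$ with no logarithms.
\item If $\Lambda=0$ and $\psi_0$ is constant, then $\psi_j$ is quadratic in $t$. Both $f$ and $b$ grow at least like $t^{2}$, and $q(s,s')>0$ for $s,s'\geq6$.
\item If $\psi_0$ is proportional to $1/w$, then $\psi_j$ contains $w^{2}$. Both $f$ and $b$ grow at least like $w^{2}$, and the leading term (\ref{expo}) does not vanish.
\end{itemize}

On a static branch, the first nonconstant $\psi_j$ with $j\leq d$, if there is one, satisfies $1\cdot\psi_j=0$. It is a combination of $1$ and $e^{\pm\sqrt3Ht}$. Again $j<d$ is impossible, since $f$ and $b$ would both grow at least like $w^{\sqrt3}$, contrary to (\ref{expo}).

Thus $e(f)$ is bounded on the empty branches, and $\dot f$ is bounded on the static ones. If all the branches are static, $\dot f$ is the same for all $f\in\Gamma$, and (C) holds with $b=1$. If all are empty, $e(f)=e_0$ is the same for all $f\in\Gamma$, so $e(b)=0$. Equation (\ref{id3}) then reads $f\dot e_0+2\dot fe_0=\dot N/2$. It shows that $e_0\neq0$ and that $b^{2}e_0$ is constant in time. The direction of $b$ is therefore fixed, and (C) holds.

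Suppose finally that both kinds of branch occur. Then $de(f)/dt$ is the same for all $f\in\Gamma$, and it equals $de(\psi_d)/dt$ for each branch. From a static branch it is a combination of $e^{\pm\sqrt3Ht}$. By (\ref{vac}) it is also a rational function of $e^{Ht}$. Hence it vanishes, and $f$ is a combination of $1$ and $e^{\pm Ht}$. By (D), for a suitable sign in $w$, the general $f$ is proportional to
\begin{equation}
\hat f=w+\alpha+\alpha'w^{-1},\qquad\alpha\neq0.
\end{equation}

Such a function is not admissible. By (\ref{expo}), the functions orthogonal to it have leading powers $w$, $w^{-1}$ or $w^{-2}$. Since $M\neq0$, the product $afg$ cannot tend to zero, so one of $a$ and $g$ is proportional to a series $u=w+\dots$. The equation $\hat f\cdot u=0$ gives $u=w-\alpha+\dots$. Then $\hat f-u=2\alpha+\dots$ is orthogonal to the third member of the triple. This contradicts (\ref{expo}) with $\sigma=0$ and $\sigma'=1,-1$ or $-2$. The proof of (C) is complete.

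\subsection{Proof of (B)}

Suppose that $n=n_0$ on an admissible curve. Then $Q(f,f)$ itself is constant along the line $\Gamma$, so $Q(b,b)=Q(f,b)=0$. We have $Q(1,1)=-\Lambda$, while $Q(b,b)=\dot b^{2}-H^{2}b^{2}$ when $e(b)=0$. Hence $b$ is proportional to $e^{\pm Ht}$, and
\begin{equation}
\ddot f\pm H\dot f-2H^{2}f=0.
\end{equation}
For $H=0$ this gives $\dot N=0$, which is excluded. For $H\neq0$ it makes $N+n_0$ a multiple of $e^{\mp4Ht}$, which is possible for at most one $n_0$. By the alternative of Section \ref{reduction}, $\dim Y\leq1$.

Since $\partial_1l_2=\beta_{12}l_1\neq0$, the variety $Y$ is a curve. By (C), the functions $l_2(\cdot,x)$ lie, for $x$ in a subinterval, on one straight line. Its direction $b$ is proportional to $l_1$ and satisfies $\dot b=0$ or $e(b)=0$. In either case (\ref{id3}) gives $N_1=0$. This proves (B) and completes the classification.

\section{Conclusions}
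\label{s6}

We have found all the silent universes which contain dust and a separately conserved homogeneous scalar field. A rolling field forces spatial homogeneity, whatever its potential. The homogeneity found in \cite{BP,comment} is therefore a consequence of silence and does not depend on the Szekeres ansatz. The proof uses only $p=p(t)$ and $\theta=\theta(t)$. It applies equally to several homogeneous fields, or to any separately conserved homogeneous comoving perfect fluid, provided that $\rho+p$ is nonzero both for that component and for the total source.

When the field is at rest, the inhomogeneous solutions are those of Szekeres and, for $\Lambda>0$, those of Van den Bergh and Wylleman. The latter do not expand along one axis. Consequently the solutions of \cite{barcc} are the only inhomogeneous ones in our class which inflate in all three directions.

The results are local. They leave open the classification for an arbitrary pressure $p(t)$, which describes a field interacting with the dust. The solution (\ref{example}) shows that this class contains further inhomogeneous spacetimes of Petrov type I. An exact inhomogeneous model with irrotational dust and a rolling inflaton needs such an interaction, a spatial gradient of the field, or a magnetic Weyl curvature.

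\end{document}
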